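\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}

\title[Finitely presented Banach representations of $GL_2(F)$.]{The category of finitely presented $p$-adic Banach representations of $GL_2(F)$.}
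\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field. Call a unitary $p$-adic Banach representation finitely presented if it has a lattice with finitely presented reduction. For semisimple groups of rank one over $F$, and for $Z$-finite representations of $GL_2(F)$, we prove that maps between such representations have closed image and that they form an abelian category, although they are usually not admissible. In the semisimple case, each of them embeds isometrically in a product of admissible representations. We also extend Shotton's coherence theorem to positive characteristic, and show that its version with $\ZZ_p$-coefficients fails for every semisimple $p$-adic group of higher rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $E$ of $\QQ_p$, with ring of integers $\Oc$, uniformiser $\varpi$ and residue field $k$. Let $G$ be a locally profinite group, and write $\ind$ for compact induction. A smooth $k$-representation of $G$ is \emph{finitely presented} if it is the cokernel of a map between two representations $\ind_K^G W$, with $K$ compact open and $W$ smooth and finite-dimensional. A \emph{lattice} in an $E$-Banach space with a continuous action of $G$ is an open, bounded, $G$-stable $\Oc$-submodule. The representation is \emph{unitary} if it has a lattice.

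\begin{definition}
A unitary Banach representation of $G$ is \textbf{finitely generated}, respectively \textbf{finitely presented}, if it has a lattice $\Theta$ for which the smooth representation $\Theta/\varpi\Theta$ has that property.
\end{definition}

Let $F$ be a nonarchimedean local field, of any characteristic. Our main result is:

\begin{theorem}\label{thm:main}
Let $G$ be $SL_2(F)$, $PGL_2(F)$, or any semisimple group of rank one over $F$. A continuous equivariant map between finitely presented unitary Banach representations of $G$ has closed image, and its kernel, image and cokernel are finitely presented. These representations therefore form an abelian category.

This is also true of the finitely presented $Z$-finite unitary Banach representations of $GL_2(F)$.
\end{theorem}

See Theorem~\ref{thm:banach} and Corollary~\ref{cor:gl2}. The usual way to get an abelian category of Banach representations is to impose admissibility, following Schneider and Teitelbaum \cite{ST02}. That excludes the completed compact inductions, from which the representations of \cite{ST06,BS07} are built. The category of Theorem~\ref{thm:main} contains these, as well as the universal unitary completions of finitely generated locally algebraic representations and of locally analytic principal series (Section~\ref{sec:univ}). The two finiteness conditions are related as follows.

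\begin{theorem}\label{thm:main-adm}
Let $G$ be semisimple of rank one over $F$, and let $\Pi$ be a finitely presented unitary Banach representation of $G$, normed by a lattice with finitely presented reduction. For every finite-dimensional subspace $U\subset\Pi$, there is an equivariant map of norm at most one from $\Pi$ to an admissible unitary representation that is isometric on $U$.
\end{theorem}

This is Theorem~\ref{thm:adm}. Corollary~\ref{cor:cogen} adds that one space of $p$-adic automorphic forms, of arbitrary and possibly non-congruence level, represents an exact faithful functor on the category.

The mod $p$ model for Theorem~\ref{thm:main} is due to Shotton \cite{Sho20}. For $F$ of characteristic zero, he proved that finitely presented smooth representations of $SL_2(F)$ form an abelian category. He did the same for `$K$-finite' representations over a complete local noetherian ring $A$ (recalled in Section~\ref{sec:fp}), and asked what happens in positive characteristic and in higher rank. We answer the first question, and the second for the version with coefficients.

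\begin{theorem}\label{thm:main-fin}
Let $G$ be the group of $F$-points of a connected semisimple group of $F$-rank $r$.
\begin{enumerate}
\item If $r\le1$, then the finitely presented $K$-finite $A$-representations of $G$ form an abelian subcategory of the category of all $A$-representations.
\item If $r\ge2$ and $F$ is a finite extension of $\QQ_p$, then this is false for $A=\ZZ_p$.
\end{enumerate}
\end{theorem}

These are Corollary~\ref{cor:Kfin} and Theorem~\ref{thm:higher}.

Theorem~\ref{thm:main} amounts to an Artin--Rees lemma: the $\varpi$-power torsion in the cokernel of a map of finitely presented lattices has bounded exponent. This would be routine if the mod $p$ category were locally noetherian, as it is for $GL_2(\QQ_p)$ \cite{DEG22}. For other $p$-adic fields it is not, by the theorem of Schraen and Wu that supersingular representations are not finitely presented \cite{Sch15,Wu21}. Nor can one simply complete Shotton's category of $K$-finite $\Oc$-representations. The Artin--Rees lemma is false there, and a map between completed compact inductions can have a nonzero kernel with no nonzero locally analytic vectors (Proposition~\ref{prop:example}).

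Instead, we restrict to a discrete cocompact free subgroup $\Gamma$ and work over the $\varpi$-adic completion of $\Oc[\Gamma]$. Dividing relations by $\varpi$ does not increase their number, and $k[\Gamma]$ satisfies the ascending chain condition for submodules with a bounded number of generators. The facts we use about $k[\Gamma]$ belong to the theory of free ideal rings of Cohn and Lewin \cite{Coh06,Lew69}. \emph{All modules are left modules.}

The closest earlier results in characteristic zero concern individual representations. Vign\'eras \cite{Vig08} described integral structures on locally algebraic representations by coefficient systems on the tree. Pa\v{s}k\=unas \cite{Pas10} used such structures to construct admissible unitary completions when $p>2$; Theorem~\ref{thm:main-adm} is a result of the same kind that needs no locally algebraic vectors. Universal completions were introduced by Emerton \cite{Eme05}, and were described explicitly for principal series by Berger--Breuil \cite{BB10} and De~Ieso \cite{DI15}. Timmins \cite{Tim23} showed that the augmented Iwasawa algebra of a split semisimple group is coherent only in rank one. That is a statement about a larger category of modules than the one in Theorem~\ref{thm:main-fin}.

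Our motivation is the categorical $p$-adic Langlands programme \cite{EGH22,DEG26}, in which finitely presented representations should correspond to coherent sheaves on a formal stack of Galois representations. Shotton's theorem provides an abelian category of torsion objects, and has been applied to the cohomology of the Drinfeld tower \cite{CDN23}. Theorem~\ref{thm:main} and its integral form, Theorem~\ref{thm:integral}, provide the $p$-adically complete objects. We do not construct a Langlands functor, and we do not decide which universal completions are nonzero. Note too that Theorem~\ref{thm:main-fin}(2) says nothing about mod $p$ coefficients.

\section{Finitely presented representations.}\label{sec:fp}

We say that \emph{Hypothesis F holds} for a locally profinite group $G$ if $G$ has a discrete cocompact subgroup $\Gamma$ that is free of finite rank. The following is well known (compare \cite{BK90,Lub91}).

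\begin{lemma}\label{lem:lattice}
Suppose that an open subgroup of finite index in $G$ acts on a locally finite tree, with compact open stabilisers and with an edge as fundamental domain. Then Hypothesis F holds.
\end{lemma}

\begin{proof}
We may replace $G$ by the subgroup. Let $v,v'$ be adjacent vertices with stabilisers $K,K'$, and put $I=K\cap K'$. Choose representatives $x_1,\dots,x_a$ for $K/I$ and $y_1,\dots,y_b$ for $K'/I$. Let $Y$ be the complete bipartite graph on vertices $u_1,\dots,u_b$ and $w_1,\dots,w_a$. Label the edge from $u_j$ to $w_i$ by $x_iy_j^{-1}$, and its reverse by the inverse. Label a path by the ordered product of the labels of its edges. This gives a homomorphism $\pi_1(Y,u_1)\to G$.

Send a path from $u_1$ with label $g$ to $gv$ if it ends at some $u_j$, and to $gv'$ otherwise. In the first case its extensions by one edge go to the vertices $gx_iv'$, which are exactly the neighbours of $gv$. The second case is similar. We thus have an equivariant covering map from the universal cover of $Y$ to the tree, and it must be an isomorphism. So $\pi_1(Y,u_1)$ embeds in $G$ as a subgroup acting freely on the tree with finite quotient. Such a subgroup is discrete and cocompact.
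\end{proof}

By Bruhat--Tits theory, the lemma applies to semisimple groups of rank one. It also applies to $GL_2(F)/\pi^\ZZ$, where $\pi$ is a uniformiser of $F$, and to the group $G^0$ of matrices in $GL_2(F)$ with unit determinant. Compact groups satisfy Hypothesis F with $\Gamma=1$. \emph{Until the end of Section~\ref{sec:coh}, we assume Hypothesis F and fix $\Gamma$.} For any compact open subgroup $K$, the group $\Gamma$ acts freely on $G/K$ with finitely many orbits.

Let $A$ be a complete local noetherian ring with finite residue field of characteristic $p$. As in \cite{Sho20}, a \emph{finite rank} representation of $K$ is a continuous representation on a finitely generated $A$-module. An $A[G]$-module is \emph{$K$-finite} if it is a union of finite rank representations of $K$. It is then \emph{finitely presented} if it is the cokernel of a map between compact inductions of finite rank representations. For $A=k$, `$K$-finite' means `smooth'.

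\begin{lemma}\label{lem:restrict}
A $K$-finite $A$-representation $V$ of $G$ is finitely generated, respectively finitely presented, if and only if it is so as an $A[\Gamma]$-module.
\end{lemma}

\begin{proof}
If $W$ has finite rank, then
\begin{equation}\label{eq:mackey}
\ind_K^GW\cong\bigoplus_{\Gamma\backslash G/K}A[\Gamma]\otimes_AW
\end{equation}
is a finitely presented $A[\Gamma]$-module. This gives the `only if' statements. If $V$ is finitely generated over $A[\Gamma]$, then it is finitely generated over $A[G]$, so it is a quotient of some $\ind_K^GW$. If it is finitely presented over $A[\Gamma]$, then the kernel of this quotient map is finitely generated over $A[\Gamma]$, and the same reasoning applies to it.
\end{proof}

\begin{corollary}\label{cor:Kfin}
Kernels and cokernels of maps between finitely presented $K$-finite $A$-representations of $G$ are finitely presented.
\end{corollary}

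\begin{proof}
By Lemma~\ref{lem:restrict} it is enough that $A[\Gamma]$ be coherent. By \cite[Theorem~12]{Abe82}, an amalgam of two coherent rings over a noetherian ring is coherent if it is flat over all three. Apply this inductively to $A[\Gamma'*\ZZ]=A[\Gamma']*_AA[\ZZ]$.
\end{proof}

\subsection{Complete representations}

The next definition covers both lattices and smooth $k$-representations. We write $M[\varpi]$ for the kernel of $\varpi$ on $M$.

\begin{definition}
A \emph{complete representation} of $G$ is an $\Oc[G]$-module $M$ such that $M=\varprojlim M/\varpi^nM$ and every $M/\varpi^nM$ is smooth. It is \emph{finitely presented} if $M/\varpi M$ and $M[\varpi]$ are finitely presented smooth $k$-representations.
\end{definition}

\section{Completed group rings.}

Put
\[R=\varprojlim_n\,(\Oc/\varpi^n)[\Gamma],\qquad \ov R=R/\varpi R=k[\Gamma],\qquad R_E=R[1/\varpi].\]
Complete representations are $R$-modules, and equivariant maps between them are $R$-linear. Since $R$ is complete, $GL_m(R)\to GL_m(\ov R)$ is surjective. Successive approximation also gives Nakayama's lemma in the following form: if $M$ is a $\varpi$-adically separated $R$-module, then any finite set that generates $M/\varpi M$ generates $M$.

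We use one fact about free groups.

\begin{theorem}[Cohn, Lewin; see \cite{Lew69}]\label{thm:fir}
Every submodule of a free $k[\Gamma]$-module is free. \qed
\end{theorem}

Tensoring along the augmentation $\ov R\to k$ shows that the rank of a free $\ov R$-module is well defined, and that a free quotient of $\ov R^m$ has rank at most $m$. The next lemma is Cohn's chain condition \cite[\S2.2]{Coh06}.

\begin{lemma}\label{lem:acc}
An ascending chain of submodules of $\ov R^n$, each generated by $m$ elements, is eventually constant.
\end{lemma}

\begin{proof}
The union is free. If it had $m+1$ distinct basis elements, these would lie in one member of the chain. Projecting onto their span would make $\ov R^{m+1}$ a quotient of that member, which is impossible. So the union is finitely generated.
\end{proof}

The \emph{saturation} of a submodule $N\subset R^n$ is $R^n\cap N[1/\varpi]$. We write $\ov N$ for the image of $N$ in $\ov R^n$.

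\begin{theorem}\label{thm:AR}
Let $N\subset R^n$ be generated by $m$ elements, and let $S$ be its saturation. Then $S$ is free of rank at most $m$, and $\varpi^cS\subset N$ for some $c$.
\end{theorem}

\begin{proof}
Let $N_j=\{x\in R^n:\varpi^jx\in N\}$. We first show that $N_1$ is generated by $m$ elements. Let $x_1,\dots,x_m$ generate $N$. The module $\ov N$ is free, of rank $d$ say. So $\ov R^m\to\ov N$ splits, and its kernel is free of rank $m-d$. After changing the generators by an element of $GL_m(R)$, we may therefore assume that $\ov x_1,\dots,\ov x_d$ is a basis of $\ov N$ and that $x_i=\varpi y_i$ with $y_i\in R^n$ for $i>d$.

Suppose that $\varpi z=\sum r_ix_i$. Reducing mod $\varpi$ shows that $r_i\in\varpi R$ for $i\le d$, and so
\[z=\sum_{i\le d}(r_i/\varpi)x_i+\sum_{i>d}r_iy_i.\]
Thus $x_1,\dots,x_d,y_{d+1},\dots,y_m$ generate $N_1$.

By induction, every $N_j$ is generated by $m$ elements. As $S=\bigcup N_j$, Lemma~\ref{lem:acc} gives $c$ with $\ov S=\ov N_c$. Since $S$ is saturated we have $\ov S=S/\varpi S$, so $S=N_c$ by Nakayama's lemma.

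Finally, lift a basis of $\ov S$ to $S$. The lifts generate $S$. A nonzero relation between them could be divided by a power of $\varpi$ to give a nonzero relation mod $\varpi$, so they are a basis.
\end{proof}

\begin{corollary}\label{cor:coherent}
The ring $R$ is coherent. If $M$ is a finitely presented $R$-module, then $M$ is $\varpi$-adically complete and separated, and its $\varpi$-power torsion is killed by some $\varpi^c$.
\end{corollary}

\begin{proof}
Let $N$, $S$ and $c$ be as in Theorem~\ref{thm:AR}. A finitely generated submodule of $\ov R$ is free of finite rank over $\ov R$, and hence finitely presented over $R$. So $\ov R$ is a coherent $R$-module, and so is the iterated extension $S/\varpi^cS$. Its submodule $N/\varpi^cS$ is therefore finitely presented. As $\varpi^cS$ is free of finite rank, $N$ is finitely presented. This proves coherence.

Now let $M=R^n/N$. Its torsion submodule is $S/N$, which is killed by $\varpi^c$. We have $S\cap\varpi^jR^n=\varpi^jS$ for all $j$, and $S$ is complete, so $S$ is closed in $R^n$. Since $N$ is open in $S$, it too is closed in $R^n$. Hence $M$ is complete and separated.
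\end{proof}

An action $\rho$ of $\Gamma$ on a finitely generated $\Oc$-module $W$ makes $W$ an $R$-module, which we denote $W_\rho$. We next show that finitely presented modules have many such quotients. Mod $\varpi$, the proof is the classical one of completing partial isomorphisms to automorphisms (compare \cite{Lew69}).

\begin{proposition}\label{prop:retract}
Let $M$ be a finitely presented $R$-module that is either $\varpi$-torsion free or killed by $\varpi$, and let $X\subset M$ be finite. Then there are a finitely generated $\Oc$-submodule $W\subset M$ containing $X$, with $W\cap\varpi M=\varpi W$, an action $\rho$ of $\Gamma$ on $W$, and an $R$-linear map $f:M\to W_\rho$ that is the identity on $W$.
\end{proposition}

\begin{proof}
Put $\ov M=M/\varpi M$. We may assume that $X$ is linearly independent in $\ov M$. This is clear if $\varpi M=0$. In the torsion-free case, the intersection of $M$ with the $E$-span of $X$ contains no line, so it is a free $\Oc$-module of finite rank, and we replace $X$ by a basis of it.

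Let $\Sigma$ be a free basis of $\Gamma$. Choose generators $e_1,\dots,e_n$ of $\ov M$ that include the image of $X$. Choose $\ell$ so that some finite set of defining relations involves only elements of $\Gamma$ of length at most $\ell$. Let $\ov W$ be the $k$-span of the $\gamma e_i$ with $\gamma$ of length at most $\ell$. For $s\in\Sigma$, put $\ov W_s=\ov W\cap s^{-1}\ov W$.

We claim that the kernel of $\ov R\otimes_k\ov W\to\ov M$ is generated by the elements
\begin{equation}\label{eq:rel}
s\otimes w-1\otimes sw\qquad(s\in\Sigma,\ w\in\ov W_s).
\end{equation}
Let $M'$ be the quotient by these elements. By induction on the length of $\gamma$, we have $\gamma\otimes e_i=1\otimes\gamma e_i$ in $M'$ whenever $\gamma$ has length at most $\ell$. So the $1\otimes e_i$ generate $M'$ and satisfy the defining relations of $\ov M$. This proves the claim.

If $\varpi M=0$, take $W=\ov W$ and let $\rho(s)$ be any automorphism of $W$ extending $s:\ov W_s\to\ov W$. The action map $\ov R\otimes W\to W_\rho$ kills \eqref{eq:rel}, and induces $f$.

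Suppose now that $M$ is torsion free. Let $W$ be the $\Oc$-span of a lift of a basis of $\ov W$, chosen to contain $X$. The map $R\otimes_\Oc W\to M$ is surjective; let $N$ be its kernel. For each $s$, choose a direct summand $W_s\subset W$ lifting $\ov W_s$, and $\alpha_s\in GL(W)$ whose reduction agrees with $s$ on $\ov W_s$. For $w\in W_s$ we have $sw-\alpha_sw\in\varpi M$. So there are $\Oc$-linear maps $b_s:W\to R\otimes W$ such that the elements
\begin{equation}\label{eq:rel2}
s\otimes w-1\otimes\alpha_sw-\varpi b_s(w)\qquad(s\in\Sigma,\ w\in W_s)
\end{equation}
lie in $N$. Since $M$ is torsion free, $N/\varpi N$ is the kernel of $\ov R\otimes\ov W\to\ov M$. By the claim and Nakayama's lemma, the elements \eqref{eq:rel2} generate $N$.

A tuple $\rho\in GL(W)^\Sigma$ defines an action of $\Gamma$, with action map $\ev_\rho:R\otimes W\to W_\rho$. Define a map $\Phi$ from $GL(W)^\Sigma$ to itself by
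\[\Phi(\rho)_s=\alpha_s+\varpi\ev_\rho\circ\, b_s.\]
If $\rho\equiv\rho'$ mod $\varpi^j$, then $\Phi(\rho)\equiv\Phi(\rho')$ mod $\varpi^{j+1}$. So $\Phi$ has a fixed point $\rho$. For this $\rho$, the map $\ev_\rho$ kills \eqref{eq:rel2}, and induces $f$.
\end{proof}

\section{Coherence and admissibility}\label{sec:coh}

\begin{proposition}\label{prop:fp}
A complete representation $M$ of $G$ is finitely presented if and only if it is finitely presented as an $R$-module.
\end{proposition}

\begin{proof}
Suppose that $M$ is a finitely presented complete representation. By Lemma~\ref{lem:restrict} and Nakayama's lemma, there is a surjection $R^n\to M$. Its kernel $N$ sits in an exact sequence
\[0\to M[\varpi]\to N/\varpi N\to\ov R^n\to M/\varpi M\to0.\]
Lemma~\ref{lem:restrict} shows that $N/\varpi N$ is finitely generated, and hence so is $N$.

Conversely, suppose that $M$ is finitely presented over $R$. By Corollary~\ref{cor:coherent}, both $M/\varpi M$ and $M[\varpi]$ are finitely presented over $\ov R$. Moreover $M[\varpi]$ embeds in $M/\varpi^cM$ for large $c$, so it is smooth. Now apply Lemma~\ref{lem:restrict}.
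\end{proof}

\begin{theorem}\label{thm:integral}
The finitely presented complete representations of $G$ form an abelian subcategory of the category of $\Oc[G]$-modules. In each of them the $\varpi$-power torsion has bounded exponent.
\end{theorem}

\begin{proof}
The last sentence follows from Proposition~\ref{prop:fp} and Corollary~\ref{cor:coherent}. Let $f:M\to M'$ be a map of such representations. By the same results, $\ker f$ and $\cok f$ are finitely presented over $R$ and complete. It remains to see that they are smooth mod $\varpi^n$. For $\cok f$ this is clear. If $\varpi^c$ kills the torsion of $M'$, then $\ker f\cap\varpi^{n+c}M\subset\varpi^n\ker f$. So $\ker f/\varpi^n\ker f$ is a subquotient of $M/\varpi^{n+c}M$, and is smooth.
\end{proof}

\begin{theorem}\label{thm:banach}
Let $f:\Pi_1\to\Pi_2$ be a continuous equivariant map of unitary Banach representations, with $\Pi_1$ finitely generated and $\Pi_2$ finitely presented. Then $\im f$ is closed, and $\im f$ and $\cok f$ are finitely presented. If $\Pi_1$ is finitely presented, then so is $\ker f$.

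In particular, the finitely presented unitary Banach representations of $G$ form an abelian category.
\end{theorem}

\begin{proof}
Choose lattices $\Theta_i\subset\Pi_i$ as in the definitions, scaled so that $f(\Theta_1)\subset\Theta_2$. Then $\Theta_1$ is finitely generated over $R$, and $\Theta_2$ is finitely presented over $R$. So $Q=\Theta_2/f(\Theta_1)$ is finitely presented. By Corollary~\ref{cor:coherent}, its torsion submodule is the kernel of some $\varpi^c$. Its torsion-free quotient $\Theta''\cong\varpi^cQ$ is therefore finitely presented, and so is complete and separated.

The kernel $\Theta'$ of $\Theta_2\to\Theta''$ is then closed in $\Theta_2$ and finitely presented over $R$. But $\Theta'=\Theta_2\cap\im f$. Hence $\im f$ is closed, and $\Theta'$ and $\Theta''$ are lattices in $\im f$ and $\cok f$. If $\Theta_1$ is finitely presented, then so is the lattice $\Theta_1\cap\ker f$, by coherence. All three lattices have finitely presented reduction, by Lemma~\ref{lem:restrict}.

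Finally, $\Pi_1/\ker f\to\im f$ is a topological isomorphism by the open mapping theorem, so the category is abelian.
\end{proof}

The following criterion avoids the choice of a lattice. It shows, for instance, that a unitary extension of two finitely presented representations is finitely presented.

\begin{proposition}\label{prop:criterion}
A unitary Banach representation $\Pi$ of $G$ is finitely presented if and only if it is finitely presented as an $R_E$-module.
\end{proposition}

\begin{proof}
One direction follows from Proposition~\ref{prop:fp}. For the other, let $x_1,\dots,x_n$ generate $\Pi$ over $R_E$, and put $\Theta_0=\sum Rx_i$. This is bounded, and it is open by the open mapping theorem. The kernel of $R^n\to\Theta_0$ is the saturation of a finitely generated submodule, so $\Theta_0$ is finitely presented by Theorem~\ref{thm:AR}.

Choose a lattice $\Theta'\subset\Theta_0$, and let $\Theta$ be the lattice generated by $\Theta'$ and the $x_i$. The representation $\Theta/\Theta'$ is smooth and finitely generated, so it is finitely generated over $\Oc[\Gamma]$ by Lemma~\ref{lem:restrict}. As $\Theta'\subset\Theta_0\subset\Theta$, it follows that $\Theta$ is finitely generated over $R$. It lies in $\varpi^{-j}\Theta_0$ for some $j$, so it is finitely presented by coherence.
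\end{proof}

\subsection{Admissible representations.}

Let $\rho$ be an action of $\Gamma$ on a free $\Oc$-module $W$ of finite rank. Define
\[\Ac(\rho)=\{\phi:G\to W\otimes_\Oc E\text{ continuous}:\phi(\gamma g)=\rho(\gamma)\phi(g)\text{ for }\gamma\in\Gamma\},\]
with the supremum norm and the action of $G$ by right translation. This is a unitary Banach representation. Its restriction to a compact open subgroup $K$ is a finite sum of copies of the space $C(K,E)$ of continuous functions, so it is admissible.

\begin{theorem}\label{thm:adm}
Let $\Pi$ be a unitary Banach representation of $G$, normed by a lattice $\Theta$ with finitely presented reduction. Let $U\subset\Pi$ be finite-dimensional. For some $\rho$, there is an equivariant map $\Pi\to\Ac(\rho)$ of norm at most one that is isometric on $U$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:retract} to $\Theta$ and a basis of $U\cap\Theta$. The resulting map $f:\Pi\to W_\rho\otimes E$ is $\Gamma$-equivariant, has norm at most one, and is isometric on $U$. Send $v\in\Pi$ to the function $g\mapsto f(gv)$.
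\end{proof}

Let $\widehat\Gamma$ be the profinite completion of $\Gamma$, and put $\Ac=C(\Gamma\backslash(G\times\widehat\Gamma),E)$. When $\Gamma$ is an arithmetic group coming from a definite quaternion algebra, this is the completed cohomology of the tower of all its finite index subgroups.

\begin{corollary}\label{cor:cogen}
The functor $\Hom_G(-,\Ac)$ of continuous equivariant maps is exact and faithful on finitely presented unitary Banach representations of $G$.
\end{corollary}

\begin{proof}
Let $C=C(\widehat\Gamma,\Oc)$, with $\Gamma$ acting by left translation. For a lattice $\Theta\subset\Pi$, Frobenius reciprocity gives $\Hom_G(\Pi,\Ac)=\Hom_R(\Theta,C)[1/\varpi]$. An action $\rho$ as above extends to $\widehat\Gamma$. So a linear form $\lambda$ on $W$ defines an equivariant map $W_\rho\to C$, sending $w$ to $x\mapsto\lambda(\rho(x)^{-1}w)$. By Proposition~\ref{prop:retract}, the maps $\Theta\to C$ therefore separate points when $\Theta$ is finitely presented. This gives faithfulness.

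By the proof of Theorem~\ref{thm:banach}, a short exact sequence in our category comes from one of finitely presented lattices. So it is enough to show that $\Ext^1_R(\Theta,C)=0$ for such a lattice. Write $\Theta=R^n/S$, with $S$ saturated and free of finite rank. We need $\Hom_R(R^n,C)\to\Hom_R(S,C)$ to be surjective, and by completeness we may check this mod $\varpi$.

A map $u:\ov S\to C(\widehat\Gamma,k)$ has finite-dimensional image $W_0$. The pushout $M$ of $\ov R^n\leftarrow\ov S\to W_0$ is finitely presented and contains $W_0$. Proposition~\ref{prop:retract} gives a map $M\to W_\rho$, with $W$ finite-dimensional over $k$, that is injective on $W_0$. Extend evaluation at $1$ from $W_0$ to a linear form on $W$. The corresponding map $W_\rho\to C(\widehat\Gamma,k)$ is the inclusion on $W_0$, so its composite with $\ov R^n\to M\to W_\rho$ extends $u$.
\end{proof}

\section{Applications.}

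A unitary Banach representation $\Pi$ of $GL_2(F)$ is \emph{$Z$-finite} if the group ring $\Oc[Z]$ of the centre acts through a finite $\Oc$-algebra. This holds, for example, if $\Pi$ has a central character.

\begin{corollary}\label{cor:gl2}
A continuous equivariant map between finitely presented $Z$-finite unitary Banach representations of $GL_2(F)$ has closed image, and its kernel, image and cokernel are finitely presented.
\end{corollary}

\begin{proof}
A $Z$-finite smooth $k$-representation of $GL_2(F)$ is finitely presented if and only if its restriction to $G^0$ is. This is shown in \cite[\S2.1]{Sho20}, where no assumption on the characteristic is needed. Run the proof of Theorem~\ref{thm:banach} for $G^0$, starting from $GL_2(F)$-stable lattices. The lattices it produces are again $GL_2(F)$-stable.
\end{proof}

From now on, $F$ is a finite extension of $\QQ_p$ with residue field of order $q$, and $E$ contains the images of all embeddings $F\to\ov E$.

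\subsection{Universal completions.}\label{sec:univ}

The \emph{universal unitary completion} of a representation $X$ on a locally convex space is a unitary Banach representation $\widehat X$ that is universal for continuous equivariant maps from $X$ \cite{Eme05}. Locally algebraic representations are given the finest locally convex topology.

\begin{proposition}
Let $G$ be $GL_2(F)/\pi^\ZZ$ or semisimple of rank one. Let $X=\sigma\otimes V$, where $\sigma$ is a finitely generated smooth $E$-representation and $V$ is a finite-dimensional continuous representation. Then $\widehat X$ is finitely presented.
\end{proposition}

\begin{proof}
Finitely generated smooth representations in characteristic zero are noetherian \cite{Ber84}. Hence $X$ is the cokernel of a map $\ind_K^GW_1\to\ind_K^GW_0$, with the $W_i$ finite-dimensional and continuous. Choose $K$-stable lattices $W_i^\circ\subset W_i$. The universal completion of $\ind_K^GW_i$ is its completion with respect to $\ind_K^GW_i^\circ$, and has a lattice with reduction $\ind_K^G(W_i^\circ/\varpi)$. By Theorem~\ref{thm:banach}, the completed map has closed image and finitely presented cokernel. This cokernel is $\widehat X$.
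\end{proof}

\begin{proposition}
Let $X$ be a locally $\QQ_p$-analytic principal series representation of $G=GL_2(F)/\pi^\ZZ$. Then $\widehat X$ is finitely presented.
\end{proposition}

\begin{proof}
Regard $X$ as the space of locally analytic sections of a line bundle on $\PP^1(F)$. Oriented edges $e$ of the tree correspond to discs $D_e\subset\PP^1(F)$, and $G$ permutes them transitively. Sections supported on the disc $\Oc_F$ are functions on $\Oc_F$. Consider those which, on every coset $\{a+\pi^nu:u\in\Oc_F\}$, are given by a power series in the conjugates of $u$ with coefficients tending to zero. For a fixed large $n$, they form a Banach representation of the stabiliser of the disc. Translating gives Banach spaces $X_e\subset X$. Since the stabiliser is compact, we may norm them $G$-equivariantly.

Each $D_e$ is the disjoint union of $q$ maximal proper subdiscs. Restriction to these defines an equivariant endomorphism $U$ of $\bigoplus_eX_e$, whose components are norm limits of operators of finite rank. Fix a vertex, and let $X_m$ be the sum of the $X_e$ over the outward edges at distance $m$ from it. Then $X$ is the locally convex inductive limit of the $X_m$ along $U$. It follows that continuous maps out of $X$ correspond to families of continuous maps out of the $X_e$ that kill $\im(1-U)$. So $\widehat X$ is the Hausdorff cokernel of $1-U$ on the completion $B$ of $\bigoplus_eX_e$.

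Now $\Gamma$ acts freely on oriented edges with finitely many orbits. Approximating the components of $U$ on orbit representatives, we may write $U=U_0+\beta_0\alpha$. Here $U_0$, $\alpha:B\to R_E^m$ and $\beta_0:R_E^m\to B$ are continuous and $R_E$-linear, and $\|U_0\|<1$. Put $\beta=(1-U_0)^{-1}\beta_0$, so that $1-U=(1-U_0)(1-\beta\alpha)$. The maps $\alpha$ and $\beta$ induce mutually inverse continuous maps between $\cok(1-\beta\alpha)$ and $\cok(1-\alpha\beta)$. The latter is finitely presented over $R_E$, and is Hausdorff by Corollary~\ref{cor:coherent}. Thus $\widehat X=\cok(1-U)$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

By Theorem~\ref{thm:banach}, the same conclusion holds for cokernels of maps between finite direct sums of these representations, such as amalgams of principal series along a common locally algebraic subrepresentation. By Theorem~\ref{thm:adm}, if any such representation has a nonzero unitary completion, then it has a nonzero admissible one.

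\subsection{A representation without analytic vectors.}

Locally analytic vectors are dense in an admissible Banach representation \cite[Theorem~7.1]{ST03}. We show that a kernel in our category can have none.

Let $G=SL_2(F)$ and $V=E^2$. For each vertex or edge $\tau$ of the tree, choose a lattice $V_\tau\subset V$, equivariantly and so that $V_e\subset V_x$ when $x$ is an end of $e$. Let $|\cdot|_\tau$ be the corresponding norm. Orient the edges from even to odd vertices. The boundary map
\[\partial:\bigoplus_eV_e\to\bigoplus_xV_x\]
is injective, and $(\cok\partial)[1/\varpi]=V$. Let $\widehat\partial$ be the map obtained by completing and inverting $\varpi$. Its kernel $H$ is the space of harmonic cochains that vanish at infinity. These are the functions $c$ from edges to $V$ with $\sum_{e\ni x}c(e)=0$ for all $x$ and $|c(e)|_e\to0$.

\begin{proposition}\label{prop:example}
The representation $H$ is nonzero and finitely presented, and it has no nonzero locally analytic vectors. The torsion in $\cok\partial$ has unbounded exponent.
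\end{proposition}

\begin{proof}
By Theorem~\ref{thm:banach}, $H$ is finitely presented and $\cok\widehat\partial$ is a unitary Banach representation. The image of $V$ is dense in this cokernel. But $V$ is spanned by eigenvectors of $\operatorname{diag}(\pi,\pi^{-1})$ whose eigenvalues are not units, so $\widehat\partial$ is surjective.

If $\Gamma$ has $h$ orbits on vertices, then $\widehat\partial$ is a map $R_E^{(q+1)h}\to R_E^{2h}$. Tensoring along the augmentation $R_E\to E$ shows that it is not an isomorphism. So $H\ne0$. If the torsion in $\cok\partial$ had bounded exponent, then $\partial$ would be bounded below in norm and $\widehat\partial$ would be injective. This proves the last assertion.

Let $c\in H$ be locally analytic. Its orbit map is given by a single power series on some principal congruence subgroup $K_n\subset SL_2(\Oc_F)$. For each edge $e$, the function
\[g\mapsto g^{-1}\bigl((gc)(e)\bigr)=c(g^{-1}e)\]
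on $K_n$ is then both a convergent power series and locally constant, so it is constant.

Root the tree at the vertex fixed by $SL_2(\Oc_F)$. If $x$ is at distance at least $n$ from the root, its stabiliser in $K_n$ is transitive on the $q$ outward edges at $x$. Let $e$ be an edge at distance at least $n$, and put $v=c(e)$. Harmonicity gives $c(e')=(-q)^{-m}v$ for every edge $e'$ lying $m$ steps beyond $e$. In particular, $|c(e')|_{e'}\ge|v|_{e'}$.

Suppose that $v\ne0$. The stabiliser of $e$ in $K_n$ is open in $G$, so it contains an element $g$ with $\det(v,g^{-1}v)\ne0$. Since $G$ is transitive on edges and preserves $\det$, there is a constant $C>0$ such that
\[|v|_{e'}\,|v|_{ge'}=|v|_{e'}\,|g^{-1}v|_{e'}\ge C\,|\det(v,g^{-1}v)|\]
for all $e'$. Letting $e'$ go to infinity beyond $e$ contradicts the decay of $c$. So $c$ has finite support, and a harmonic cochain with finite support on a tree is zero.
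\end{proof}

\section{Groups of higher rank.}

In the last example, $V$ is a finitely generated $K$-finite $\Oc$-representation that is not finitely presented. In higher rank, suitable algebraic representations are finitely presented, and this is incompatible with coherence.

We use the following criterion of Abels \cite{Abe87}. Let $T$ be a split torus over $\QQ_p$ acting on a unipotent group $U$ with Lie algebra $\uf$. Then $(T\ltimes U)(\QQ_p)$ is compactly presented provided that:
\begin{itemize}
\item[(a)] $0$ does not lie on the segment joining any two, possibly equal, weights of $H_1(\uf)$;
\item[(b)] $0$ is not a weight of $H_2(\uf)$.
\end{itemize}
We also use two facts about locally compact groups from \cite[\S8.A]{CH16}. A group with a compactly presented closed cocompact subgroup is compactly presented. If a compactly generated group has a compactly presented quotient, then the kernel is compactly generated as a normal subgroup.

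\begin{theorem}\label{thm:higher}
Let $G$ be the group of $F$-points of a connected semisimple group of $F$-rank at least two. Then some map of finitely presented $K$-finite $\ZZ_p$-representations of $G$ has a kernel that is not finitely presented.
\end{theorem}

\begin{proof}
By restriction of scalars we may assume that $F=\QQ_p$. If $G$ has an almost simple factor of rank at least two, let $V$ be its Lie algebra. Otherwise, let $V$ be the tensor product of the Lie algebras of two isotropic factors. Over $\ov\QQ_p$, the representation $V$ is a sum of pairwise non-isomorphic orthogonal irreducible representations. So $\Lambda^2V$ has no nonzero invariants.

\emph{The group $G\ltimes V$ is compactly presented.} Let $T$ be a maximal split torus, and let $N$ be the unipotent radical of a minimal parabolic containing it, with Lie algebra $\nf$. It suffices to check (a) and (b) for $U=N\ltimes V$. We have
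\[H_1(\uf)=H_1(\nf)\oplus H_0(\nf,V),\qquad H_2(\uf)=H_2(\nf)\oplus H_1(\nf,V)\oplus H_0(\nf,\Lambda^2V).\]
The weights of $H_1(\nf)$ are the simple relative roots. The only weight of $H_0(\nf,V)$ is $-\theta$, where $\theta$ is the highest root of the chosen factor, or the sum of the highest roots of the two chosen factors. As $\theta$ involves at least two simple roots, (a) holds.

The weights of $H_2(\nf)$ are sums of two positive roots. By Kostant's theorem \cite{Kos61}, the weights of $H_1(\nf,V)$ have the form $-\theta+m\alpha$ with $\alpha$ simple, so they too are nonzero. The weights of $H_0(\nf,\Lambda^2V)$ are the restrictions to $T$ of the lowest weights of the irreducible constituents of $\Lambda^2V$. These constituents are nontrivial representations of isotropic factors. Their lowest weights therefore pair negatively with a strictly dominant cocharacter of $T$. So (b) holds.

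\emph{The $K$-finite $\ZZ_p$-representation $V$ is finitely presented.} Since $G\ltimes V$ is compactly generated, $V$ is generated over $\ZZ_p[G]$ by a $K$-stable $\ZZ_p$-lattice $L$. Choose a finite symmetric set $\Sigma$ that generates $G$ together with $K$, and choose $n$ with $p^nsL\subset L$ for all $s\in\Sigma$. Let $M$ be the quotient of $\ind_K^GL=\ZZ_p[G]\otimes_{\ZZ_p[K]}L$ by the relations
\[s\otimes p^nl=1\otimes p^nsl\qquad(s\in\Sigma,\ l\in L).\]
This is finitely presented, contains $L$, and surjects onto $V$.

For each $g\in G$, we have $p^jgL\subset L$ inside $M$ for large $j$. Hence $G$ acts continuously on $M$ for the topology in which $L$ is a compact open subgroup. The group $G\ltimes M$ is compactly generated, and $G\ltimes V$ is its quotient by the discrete subgroup $\ker(M\to V)$. This kernel is therefore finitely generated as a normal subgroup, that is, as a $\ZZ[G]$-module. So $V$ is finitely presented.

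\emph{Conclusion.} Suppose that the theorem is false. Then $V$ has a resolution by compact inductions of finite rank $\ZZ_p$-representations. By \cite{BH78} and Selberg's lemma, $G$ has a torsion-free discrete cocompact subgroup $\Gamma$. Formula \eqref{eq:mackey} holds for this $\Gamma$, and shows that each $H_i(\Gamma,V)$ is a finitely generated $\ZZ_p$-module. It is also a $\QQ_p$-vector space, so it vanishes. But $\Gamma$ acts freely and cocompactly on the building, whence
\[\sum_i(-1)^i\dim H_i(\Gamma,V)=\chi(\Gamma)\dim V.\]
This is a contradiction, since $\chi(\Gamma)\ne0$ by \cite[\S3]{Ser71}.
\end{proof}

\end{document}
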